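# Ground States and Fission of Giant Domain-Wall Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study magnetic vortex strings of large flux $n$ in the Abelian Higgs model whose sextic potential has degenerate Coulomb and Higgs vacua. Without assuming any symmetry, we determine the lowest tension at large $n$, uniformly in the squared mass ratio $\beta\ge\beta_0>0$. There is a sharp threshold at $\beta\sim\frac4{27}n\log^3n$. Below it the axially symmetric giant string is the exact ground state, although well-separated fundamental strings repel when $\beta>1$. Above it the giant string is heavier than $n$ fundamental strings. We also prove the $n^{2/3}$ law for its tension and find the next term in closed form.

## 1 Introduction

This paper concerns straight vortex strings in the degenerate Abelian Higgs model. We measure lengths in units of $1/(ev)$ and tensions in units of $2\pi v^2$, where $e$ is the gauge coupling and $v$ the Higgs vev. The tension is then

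$$
T[\phi,a]=\int\frac{d^2x}{2\pi}\Big(\tfrac12B^2+|(\nabla-ia)\phi|^2+V(|\phi|)\Big),\qquad V(f)=\frac\beta2f^2(1-f^2)^2, \tag{1.1}
$$

with $B=\operatorname{curl}a$ and $\beta=m_H^2/m_V^2$. A *configuration of flux $n$* is a smooth pair $(\phi,a)$ of finite tension such that, at infinity, $|\phi|\to1$ and the phase of $\phi$ winds $n$ times. We compare two quantities:

- $T_n$, the lowest tension of an axially symmetric configuration of flux $n$.
- $T_n^{\rm gs}\le T_n$, the infimum of the tension over all configurations of flux $n$.

Bolognesi [1] pictured a giant string as a flux tube enclosed by a domain wall of tension $\tau=\sqrt{2\beta}/4$. Minimizing $n^2/R^2+\tau R$ over its radius gives

$$
u_n=\Big(\frac{2n^2}{\tau}\Big)^{1/3},\qquad T_n^{\rm DW}=\frac32\tau u_n=\frac32\Big(\frac{\beta n^2}4\Big)^{1/3}. \tag{1.2}
$$

Bolognesi and Gudnason [2] tested this numerically. Dumitrescu and Gaikwad [3] solved the axially symmetric equations by matched asymptotics and obtained $T_n=T_n^{\rm DW}+O(1)$ at fixed $\beta$. For $n=2,3$ they also found numerically a coupling $\beta^{n;c}$ at which $T_n=nT_1$, and conjectured that this pattern continues to all $n$.

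Their solution leaves open whether the symmetric string is the ground state. For $\beta>1$ distant fundamental strings repel, so a giant string might lower its tension by deforming or by shedding vortices.

Fix any $\beta_0>0$ and assume $\beta\ge\beta_0$ throughout. We prove three results.

**(T) Tension.** There is a constant $C(\beta_0)$ such that, whenever $u_n\ge C$,

$$
\big|T_n-T_n^{\rm DW}-T^{(0)}(\beta)\big|\le\frac{C\tau}{u_n},\qquad
T^{(0)}(\beta)=\frac{\psi(1+\beta^{-1/2})+\gamma_E}2-\frac{1+\sqrt\beta}4 . \tag{1.3}
$$

Here $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.

**(G) Ground-state tension.** As $n\to\infty$, uniformly in $\beta\ge\beta_0$,

$$
T_n^{\rm gs}=(1+o(1))\min\Big\{T_n^{\rm DW},\ \frac n2\log(n+\beta)\Big\}. \tag{1.4}
$$

**(S) Symmetry and fission.** Let $\beta_n=\frac4{27}n\log^3n$. For each $\epsilon\in(0,1)$ there is an $n_0(\epsilon,\beta_0)$ such that for $n\ge n_0$:

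- If $\beta_0\le\beta\le(1-\epsilon)\beta_n$, then $T_n^{\rm gs}=T_n<nT_1$. Every configuration attaining $T_n^{\rm gs}$ is axially symmetric, up to a translation and a gauge transformation.
- If $\beta\ge(1+\epsilon)\beta_n$, then $T_n^{\rm gs}\le nT_1<T_n$.

In particular, at any fixed $\beta$ all sufficiently large strings are exact ground states. The critical coupling of [3] exists for large $n$ and obeys $\beta^{n;c}\sim\frac4{27}n\log^3n$. At fixed $\beta$ the error in (1.3) is $O(n^{-2/3})$, and $T^{(0)}$ vanishes only at $\beta=1$.

The closest rigorous work concerns the quartic potential. Avadanei and Schlag [4] justified the expansions of [3, 5, 6] for axially symmetric strings with $0<\beta<4$, up to an $O(1)$ error in the tension. They explicitly leave the sextic model aside. Murakami [7] proved by rearrangement that the quartic $n=1$ vortex is the global minimizer at every coupling.

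Our proofs adapt several classical ideas: the level-set bound for wall energies [8], harmonic transplantation [9], trial functions built from a distance [10], and the splitting of the energy around a vortex-free magnetic field [11]. To bound the energy of stray vortices we replace the ball construction of [11] by an average over discs, in the spirit of [12].

Section 2 collects facts about symmetric strings, and section 3 proves (T). Section 4 drops the symmetry and proves (G). Sections 5 and 6 prove (S). The estimate for stray vortices is in appendix A.

## 2 Vortex Strings in the Degenerate Model

### 2.1 Conventions

All area and line integrals, including areas and perimeters, carry a factor $1/2\pi$. A disc of radius $r$ thus has area $r^2/2$ and perimeter $r$. We set

$$
m=\sqrt{2\beta}=4\tau,\qquad w(f)=\sqrt{V(f)}=\frac m2f(1-f^2)\quad(0\le f\le1),\qquad \int_0^12w\,df=\tau .
$$

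With $f=|\phi|$ and $j=\nabla\arg\phi-a$, the kinetic term is $|\nabla f|^2+f^2|j|^2$, and $\operatorname{curl}j=-B$ where $\phi\ne0$. The letters $C,c$ denote positive constants that are uniform in $n$ and $\beta\ge\beta_0$.

### 2.2 Strings with Axial Symmetry

For $\phi=f(r)e^{in\theta}$ and $a=(n-q(r))d\theta$, with $q(0)=n$, we have $T=S+M$, where

$$
S=\int_0^\infty(f'^2+V)\,r\,dr,\qquad M=\int_0^\infty\big(\tfrac12B^2+f^2\gamma^2\big)r\,dr,\qquad B=-\frac{q'}r,\quad\gamma=\frac qr .
$$

Replace $q$ by the positive part of its running minimum, and then $f$ by the increasing rearrangement of $\min(|f|,1)$. Neither step raises $T$, so we may use monotone profiles. For these, define $\rho$ by $f(\rho)^2=\frac12$. Completing the square gives

$$
S=Z+\tau\int_0^\infty(1-f^2)^2dr,\qquad Z=\int_0^\infty\xi^2\,r\,dr,\qquad \xi=f'-w(f). \tag{2.1}
$$

Thus $\rho\le4T/\tau$, so the wall cannot escape to infinity. The direct method yields a monotone minimizer among locally absolutely continuous profiles, and it is a smooth solution.

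The equation for $q$ is $B'=-2f^2\gamma$. It implies

$$
(qB)'=-r(B^2+2f^2\gamma^2),\qquad y'=y^2+\frac yr-2f^2,\qquad y\equiv\frac B\gamma=-\frac{q'}q . \tag{2.2}
$$

Since $qB$ is integrable at infinity, it decreases to zero. Hence $y>0$ and $M=nB(0)/2$. Moreover,

$$
y\ge\tfrac12\ \text{ where } r\ge1,\ f^2\ge\tfrac12;\qquad y\ge1\ \text{ where } r\ge2,\ f\ge0.9 . \tag{2.3}
$$

Otherwise $y'$ would stay below a negative constant from that point on, and $y$ would reach zero.

We also need two upper bounds:

$$
T_1\le\tfrac12\log(1+\beta)+C,\qquad T_n^{\rm gs}\le nT_1 . \tag{2.4}
$$

The first follows from the trial profiles $f=\min(mr,1)$, $q=(1-r^2)_+$. For the second, cut off the tail of the fundamental string at arbitrarily small cost and superpose $n$ distant copies.

## 3 String Tension

### 3.1 Gauge Field in the Boundary Region

The planar wall $f_0(x)=(1+e^{-mx})^{-1/2}$ solves $f_0'=w(f_0)$. As in [3], consider the solution of

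$$
\Gamma''=2f_0^2\,\Gamma
$$

that decays as $x\to\infty$. It is convex and decreasing once we normalize it by $\Gamma'(-\infty)=-1$. For $x\ge0$ we have $\Gamma''\ge\Gamma$, and hence $\Gamma\le-\Gamma'\le1$. It follows that, uniformly in $\beta\ge\beta_0$,

$$
\Gamma\le e^{-x}\quad(x\ge0),\qquad \Gamma=\lambda-x+O(e^{mx/2}),\quad\Gamma'=-1+O(e^{mx/2})\quad(x\le0), \tag{3.1}
$$

for some constant $\lambda$ with $|\lambda|\le C$.

Let $\nu=\beta^{-1/2}$. In the variable $z=-e^{-mx}$ the equation is hypergeometric, and

$$
\Gamma\propto(-z)^\nu\,{}_2F_1(\nu,\nu;1+2\nu;z).
$$

By [13, eq. 15.3.13], as $z\to-\infty$ this approaches a multiple of $\log(-z)+2\psi(1)-\psi(\nu)-\psi(1+\nu)$. Therefore

$$
m\lambda=\sqrt\beta-2\big(\psi(1+\nu)+\gamma_E\big),\qquad T^{(0)}=-\tau\lambda-\tfrac14 . \tag{3.2}
$$

The wall offset $y_0(\beta)$, which [3] expresses as an integral, equals $-\lambda$.

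Below, $f_0$ and $\Gamma$ are evaluated at $x=r-\rho$. Since $(\Gamma^2)''=2\Gamma'^2+4f_0^2\Gamma^2$,

$$
\int_0^\infty\big(\tfrac12\Gamma'^2+f_0^2\Gamma^2\big)r\,dr=\tfrac14\Gamma(-\rho)^2 . \tag{3.3}
$$

### 3.2 Upper Bound

Take $\rho=u_n-\lambda$. Let $f$ be $f_0$ times a cutoff that rises from $0$ to $1$ on $[\rho/4,\rho/2]$. By (2.1), $S=\tau\rho-\frac14+O(e^{-cm\rho})$.

Put $\Gamma_1(x)=\int_x^\infty\Gamma$ and $q=B_0(r\Gamma+\Gamma_1)$, so that $B=-B_0\Gamma'$. By (3.1) and (3.3),

$$
n=B_0\Gamma_1(-\rho)=B_0\big(\tfrac12u_n^2+O(1)\big),\qquad M\le B_0^2\big(\tfrac14u_n^2+C\big).
$$

Thus $M\le n^2/u_n^2+Cn^2/u_n^4$. Since $n^2/u_n^4=\tau/2u_n$, this proves the upper bound in (1.3).

### 3.3 Lower Bound

Let $(f,q)$ be a monotone minimizer. We proceed in three steps.

**(i) Size of the core.** By (2.2), $0<B\le b\equiv2T_n/n\le Cn/u_n^2$. At $\rho_1=\max(\rho,1)$, (2.3) gives $q(\rho_1)\le2b\rho_1$, so $n\le\frac12b\rho_1^2+2b\rho_1$. Together with $\rho\le4T_n/\tau$, this gives $cu_n\le\rho\le Cu_n$ for large $u_n$. Furthermore,

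$$
\gamma\le Cb(1+\rho-r)\quad(\rho/2\le r\le\rho),\qquad\gamma\le2be^{-(r-\rho)/2}\quad(r\ge\rho). \tag{3.4}
$$

**(ii) Higgs energy.** Define

$$
\kappa(f)=\frac{\tau\,[(1-f^2)^2-\mathbf 1_{f^2<1/2}]}{w(f)} .
$$

Then $|\kappa|\le Cw/m$ and $\int_0^1\kappa\,df=-\frac14$. Substituting $w=f'-\xi$ in (2.1) gives

$$
S=Z+\tau\rho-\frac14-\int\kappa\,\xi\,dr\ \ge\ \frac Z2+\tau\rho-\frac14-\frac C{m^2}\int V\,\frac{dr}r .
$$

For $r\le\sqrt{n/b}$ we have $q\ge n/2$, so this range contributes at most $CT_n/n^2$ to the last term. Larger $r$ contribute at most $CT_n/(mu_n)^2$. Both are $O(\tau/u_n)$.

**(iii) Magnetic energy.** The difference $f-f_0$ vanishes at $\rho$ and obeys

$$
(f-f_0)'=\omega\,(f-f_0)+\xi,\qquad\omega=\tfrac m2(1-f^2-ff_0-f_0^2).
$$

We have $\omega\le-m/4$ for $r>\rho$ and $\omega\ge m/4-mf_0$ for $r<\rho$. Also $\int_{-\infty}^0mf_0\,dx\le C$. Integrating away from $\rho$ gives $|f-f_0|\le C\sqrt{Z/(m\rho)}$ on $r\ge\rho/2$. With (3.4) and $b^2\rho\le Cm$,

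$$
\int_{\rho/2}^\infty(f_0^2-f^2)\gamma^2r\,dr\le C\sqrt{\frac{Zm}\rho}\le\frac Z2+\frac{C\tau}{u_n}. \tag{3.5}
$$

Now set $h=-h_0\Gamma'$ with $h_0=2n/(\rho+\lambda)^2$. From $\frac12B^2\ge hB-\frac12h^2$,

$$
M\ge nh|_{r=0}+\int_0^\infty\big(h'\gamma+f^2\gamma^2-\tfrac12h^2\big)r\,dr .
$$

On $r\ge\rho/2$, use $h'\gamma+f_0^2\gamma^2\ge-h_0^2f_0^2\Gamma^2$ and (3.5). On $r\le\rho/2$, the term $\int h'q\,dr$ is $O(e^{-cm\rho})$ by (3.1). Then (3.3) yields

$$
M\ge\frac{n^2}{(\rho+\lambda)^2}-\frac Z2-\frac{C\tau}{u_n}.
$$

We add (ii) and (iii) and minimize over $\rho+\lambda$. By (3.2) this is the lower bound in (1.3), which completes the proof of (T).

## 4 Strings without Axial Symmetry

Set

$$
L=\tfrac12\log(n+\beta),\qquad K=\min\{T_n^{\rm DW},nL\}.
$$

We argue along sequences with $n\to\infty$, $\beta=\beta(n)\ge\beta_0$, and configurations of tension $T\le2K$. After passing to a subsequence, one of two cases holds:

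- (a) $\beta/n\to0$. Then $K/n\to0$.
- (b) $\beta\ge cn$. Then $\log m\sim L$.

Fix $\eta\in(0,\frac1{20}]$, on which constants may now depend. Call $b\ge0$ *admissible* if $b\le CK/n$ and $b\le(1-5\eta)L$. Since $cn^2\le K^3\le Cm^2n^2$, in both cases an admissible $b$ obeys

$$
b^2\le\frac{Cm^2}K,\qquad\frac{b^2}m\to0,\qquad\frac{b^2}{L^3}\to0,\qquad\frac{b^2L^3}{m^2}\to0. \tag{4.1}
$$

Replacing $\phi$ by $\phi/\max(1,|\phi|)$ does not raise $T$ and leaves $j$ unchanged, so we assume $f\le1$.

### 4.1 Regions of the String

For a regular value $s\in(0,1)$ of $f$, let $A(s)$ and $P(s)$ be the area and perimeter of $\{f<s\}$. Define

$$
W(s)=\oint_{f=s}|\nabla f|,\qquad q(s)=\oint_{f=s}j=n-\int_{f<s}B,\qquad\delta(s)=P-\sqrt{2A}.
$$

The isoperimetric, coarea and Cauchy–Schwarz inequalities give

$$
2A\le P^2\le A'W,\qquad\int(|\nabla f|^2+V)\ge\int_0^12wP\,ds,\qquad\int_{f<1-\eta}f^2\le\frac{CK}{m^2}. \tag{4.2}
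$$

Choose a regular value $t\in[1-2\eta,1-\eta]$ with

$$
\sqrt{\delta(t)}\le\frac1\eta\int_{1-2\eta}^{1-\eta}\sqrt{\delta(s)}\,ds . \tag{4.3}
$$

When written without an argument, $P$ and $\delta$ refer to the level $t$. Let $\Omega=\{f<t\}$ have area $R^2/2$. By (4.2) and (4.3), both $R$ and $P=R+\delta$ are at most $CK/m$.

We divide the plane into three regions:

- **(C)** The core $\Omega_\circ$, consisting of the $k$ components of $\Omega$ whose perimeter is at least $p=L^3/m$. Its area is $R_\circ^2/2$.
- **(V)** The union $\Omega_\bullet$ of the other components, which may hold stray vortices. Its perimeter is $P_\bullet$.
- **(E)** The exterior $X=\mathbb R^2\setminus\Omega$.

Isoperimetry gives $|\Omega_\bullet|\le\min(pP_\bullet,P_\bullet^2)$. It also gives $R^2\le PP_{\max}$, where $P_{\max}$ is the largest perimeter of a component. Hence $P-P_{\max}\le2\delta$. If $k\ge1$, it follows that

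$$
P_\bullet\le2\delta,\qquad k-1\le2m\delta/L^3 . \tag{4.4}
$$

### 4.2 Transplanting Radial Profiles

Let $d(x)$ be the distance from $x$ to $\Omega_\circ$, counting only the length of the part of a path that lies in $X$. It is 1-Lipschitz and constant on each component of $\Omega$. If $k=0$, set $d=\infty$. For a profile $\Theta(r)$ on $r\ge R$, write $\widehat\Theta=\Theta(R+d)$.

We use a theorem of Sz.-Nagy [14]. For a compact planar set with at most $k$ components, the ordinary area of its closed $s$-neighborhood minus $k\pi s^2$ is continuous and concave on $s\ge0$.

The sets $\{d\le s\}$ have at most $k$ components. They grow as neighborhoods, except at finitely many values of $s$ where components of $\Omega_\bullet$ are attached. An attachment raises the growth rate of the area by at most the perimeter attached. So $v(s)=|X\cap\{d<s\}|$ is locally Lipschitz, and for $k\ge1$,

$$
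v'(s)\le P+ks=(R+s)+\delta+(k-1)s,\qquad v(s)\ge\tfrac12(R_\circ+s)^2-\tfrac12R^2 . \tag{4.5}
$$

The second bound is the Brunn–Minkowski inequality.

### 4.3 Magnetic Energy in the Exterior

Let $H(r)\ge0$ be nonincreasing, with $H(R)=b$ admissible and $H,|H'|\le2be^{R-r}$. Put $h=\widehat H$. Let $\chi$ be a nondecreasing Lipschitz function equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Define

$$
\Phi=\int_{\Omega_\bullet}|B|,\qquad\mathcal N=mP_\bullet+\int_{\Omega_\bullet\cap\{f>1/4\}}\big(|\nabla\chi(f)|^2+|j|^2\big).
$$

In appendix A we prove

$$
\int_X\big(\tfrac12B^2+f^2|j|^2\big)\ge b\,q(t)-\int_X\Big(\frac{h^2}2+\frac{|\nabla h|^2}{4f^2}\Big)-o(\mathcal N)-Cb\,\Phi . \tag{4.6}
$$

This is the bound one would expect in the absence of stray vortices. They do not spoil it because each costs about $\log m$ and gains at most $b$.

### 4.4 Ground-State Tension

Apply (4.6) with $H=be^{R-r}$ and a fixed $\chi$, so that $\mathcal N\le CK$. By (4.5), the integral on the right is at most $Cb^2(P+k)$, with $k\le P/p$. Also $b\Phi\le Cb\sqrt{pPK}$. All these terms are $o(K)$ by (4.1).

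Write $\int_{\Omega_\circ}B=xn$. The magnetic and current energy in $X$ is nonnegative, so it is at least $bn(1-x)_+-o(K)$. The magnetic energy in $\Omega_\circ$ is at least $x^2n^2/R_\circ^2$.

For the Higgs energy, the last bound in (4.2) gives $P(s)\ge\sqrt{2A(s)}\ge R-C\sqrt K/(ms)$. The second bound in (4.2) then shows that this energy is at least $\tau R-C\sqrt K$. Altogether,

$$
T\ge bn(1-x)_++\Big(\frac{x^2n^2}{R_\circ^2}+\tau R_\circ\Big)+\tau(R-R_\circ)+\frac12\int_{\Omega_\bullet}B^2-o(K). \tag{4.7}
$$

The expression in large parentheses is at least $|x|^{2/3}T_n^{\rm DW}$. If $k=0$, it is read as zero and $x=0$.

Take $b=(1-5\eta)K/n$. Since $(1-x)_++|x|^{2/3}\ge1$, we get $T\ge(1-5\eta)K-o(K)$. As $\eta$ is arbitrary, this is the lower bound in (G).

The upper bound follows from (2.4) and (T). Here (T) is needed only for $\beta\le n^3$, where $u_n\to\infty$; for larger $\beta$ we have $K=nL$. This proves (G).

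## 5 Axial Symmetry of the Ground State

Now assume $\beta\le(1-\epsilon)\beta_n$ and $T\le T_n$, and set $\eta=\epsilon/20$. Then

$$
\frac{T_n^{\rm DW}}n=\frac12\Big(\frac\beta{\beta_n}\Big)^{1/3}\log n\le\Big(1-\frac\epsilon3\Big)L. \tag{5.1}
$$

Hence $K=T_n^{\rm DW}\sim T_n$, and $b=(1+\eta)K/n$ is admissible. With this $b$, (4.7) forces $x\to1$, and then

$$
R_\circ\sim R\sim u_n,\qquad cK\le mR\le CK,\qquad\int_{\Omega_\bullet}B^2=o(K). \tag{5.2}
$$

We will build a symmetric configuration whose tension is smaller than $T$ by a definite gain. Every error will be small *relative to that gain*, which is what makes the conclusion exact.

### 5.1 Core Region

We symmetrize all of $\Omega$, including $\Omega_\bullet$. For $0<s\le t$, set

$$
r(s)=R\exp\Big(-\int_s^t\frac{ds'}{W(s')}\Big),\qquad\widetilde A=\frac{r^2}2 .
$$

By (4.2), $A'/A\ge2/W=\widetilde A'/\widetilde A$. So $r(s)>0$, the ratio $A/\widetilde A$ is nondecreasing, and $A\le\widetilde A$. Define $\tilde f$ by $\tilde f(r(s))=s$, with $\tilde f=0$ for $r\le r(0^+)$. Since $r\tilde f'=W$, it has the same gradient energy on $r<R$ as $f$ has on $\Omega$.

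The potential energy decreases by

$$
\mathcal G_1=\int_0^tV'(s)\,(\widetilde A-A)\,ds=\int_0^t\Psi\;d\big(A/\widetilde A\big),\qquad
\Psi(s)=\int_0^sV'\widetilde A=V(s)\widetilde A(s)-\int_{\tilde f<s}V(\tilde f).
$$

For $s\le\frac14$ we have $V'\ge0$, so $\Psi\ge0$. For $s\in[\frac14,t]$, (4.2) and (5.2) give $V\widetilde A\ge cm^2A\ge cK^2$. On the other hand, $A\le\widetilde A$ implies

$$
\int_{r<R}V(\tilde f)\le m^2\int_{r<R}\tilde f^2\le m^2\int_\Omega f^2\le CK.
$$

Thus $\Psi\ge cm^2\widetilde A$ on $[\frac14,t]$, and

$$
\mathcal G_1\ge cm^2\int_{1/4}^t\Big(A'-\frac{2A}W\Big)ds\ \ge0. \tag{5.3}
$$

Next, completing the square on each level curve gives

$$
\int_\Omega f^2|j|^2=\int_0^t\frac{s^2q^2}W\,ds+\mathcal G_2,\qquad\mathcal G_2=\int_\Omega f^2\Big|j-\frac{q(f)}{W(f)}\nabla^\perp f\Big|^2, \tag{5.4}
$$

where $\nabla^\perp=(-\partial_2,\partial_1)$ and we set $q/W=0$ at critical values.

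Let $B^\#$ be the symmetric decreasing rearrangement of $|B|\mathbf 1_\Omega$, and define

$$
\tilde q(r)=\Big(n-\int_{|x|<r}B^\#\Big)_+ .
$$

Its magnetic field lies between $0$ and $B^\#$. Because $\widetilde A\ge A$, we have $0\le\tilde q(r(s))\le q(s)_+$. Writing $T_U$ for the energy in a region $U$, we conclude that

$$
T_\Omega\ge T_{r<R}[\tilde f,\tilde q]+\mathcal G,\qquad\mathcal G=\mathcal G_1+\mathcal G_2 . \tag{5.5}
$$

### 5.2 Bounding the Errors by the Gain

Let $f^*$ be the increasing rearrangement of $f|_X$ on $r\ge R$. It lowers the gradient energy by

$$
\mathcal D=\int_t^1\Big(W-\frac{2A}{A'}\Big)ds\ \ge0 .
$$

We now bound the errors of section 4 in terms of $\mathcal G+\mathcal D$.

**(i) Shape of the core.** For $s\in[1-2\eta,1-\eta]$ we have $\sqrt{2A(s)}\ge cK/m$, so

$$
\delta(s)\le\frac{Cm}K\,(A'W-2A).
$$

Factor $A'W-2A$ as $W(A'-2A/W)$ for $s<t$, and as $A'(W-2A/A')$ for $s>t$. On this interval $\int W\le CK$ and $\int A'\le CK/m^2$. Cauchy–Schwarz, (4.3) and (5.3) then give

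$$
m\delta\le C(\mathcal G+\mathcal D). \tag{5.6}
$$

**(ii) Stray vortices.** For $s<t$, split $A=A_\circ+A_\bullet$ and $W=W_\circ+W_\bullet$ according to $\Omega=\Omega_\circ\cup\Omega_\bullet$. Each part obeys the first inequality in (4.2), so

$$
A'W-2A\ge A_\circ'W_\bullet\ge2A_\circ W_\bullet/W .
$$

For $s\ge\frac14$ we have $m^2A_\circ\ge cK^2$. Hence (5.3) gives

$$
\int_{1/4}^t\frac{K^2W_\bullet}{W^2}\,ds\le C\mathcal G . \tag{5.7}
$$

Let $G\subset[\frac14,\frac12]$ be the set of levels on which $W+s^2q^2/W\le16K$. By (5.4), $|G|\ge\frac18$. On $G$ we have $|q|\le32K$. The variation of $q$ on $[\frac14,t]$ is at most $\int_{1/4\le f<t}|B|\le CK/m$, so $|q|\le CK$ on that whole interval.

Choose $\chi'=\mathbf 1_G/|G|$. By (5.4) and (5.7),

$$
\int_{\Omega_\bullet}|\nabla\chi(f)|^2\le64\int_GW_\bullet\,ds\le C\mathcal G,\qquad
\int_{\Omega_\bullet\cap\{f>1/4\}}|j|^2\le32\,\mathcal G_2+2\int_{1/4}^t\frac{q^2W_\bullet}{W^2}\,ds\le C\mathcal G .
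$$

Together with (4.4) and (5.6), this gives $\mathcal N\le C(\mathcal G+\mathcal D)$.

**(iii) Stray flux.** For admissible $b$, (4.1), (4.4) and (5.2) give

$$
b\Phi\le bP_\bullet\|B\|_{L^2(\Omega_\bullet)}=o(m\delta).
$$

The last two terms of (4.6) are therefore $o(\mathcal G+\mathcal D)$.

### 5.3 Exterior Region

Put $q_0=\tilde q(R)$ and $b_*=2n/R^2$. Since $b_*\sim\frac23K/n$, it is admissible. Minimize

$$
T_{r>R}[F,Q]+b_*\big(q_0-Q(R)\big) \tag{5.8}
$$

over nondecreasing $F$ with $F(R)=t$ and $F(\infty)=1$, and over $Q$ with $Q(R)\le q_0$. A minimizer exists by the direct method. Testing with $Q=0$ and a wall of width $1/m$ shows that the minimum is at most $CK$.

Set $H=-Q'/r$, $\gamma=Q/r$ and $b=H(R)$. Varying $Q$ gives $H'=-2F^2\gamma$ and $b\le b_*$, with $b=b_*$ if $Q(R)<q_0$. By (2.2), $b$ and $Q(R)$ have the same sign, so both are nonnegative.

If $q_0=0$, then $Q\equiv0$ and $b=0$. Otherwise $q(t)\ge q_0$. In either case, (2.2) gives

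$$
b\,q(t)\ge bq_0=b_*\big(q_0-Q(R)\big)+\int_R^\infty(H^2+2F^2\gamma^2)\,r\,dr . \tag{5.9}
$$

By (2.3), $\gamma$ is nonincreasing and $\gamma\le be^{R-r}$. So $H$ meets the hypotheses of section 4.3.

Insert $|\nabla h|\le2\widehat F^2\hat\gamma$ into (4.6), and use the identity

$$
\frac{\widehat F^4}{f^2}=(1-f^2)+(2\widehat F^2-1)+\frac{(f^2-\widehat F^2)^2}{f^2}.
$$

The result is

$$
T_X\ge I[f]-Cb^2\|f-\widehat F\|^2+bq_0-\int_X\Big(\tfrac12\widehat H^2+(2\widehat F^2-1)\hat\gamma^2\Big)-o(\mathcal G+\mathcal D), \tag{5.10}
$$

where the norm is that of $L^2(X)$ and

$$
I[g]=\int_X\big(|\nabla g|^2+V(g)-\hat\gamma^2(1-g^2)\big).
$$

The integrand in (5.10) is nonnegative. By (4.5), the integral exceeds its radial counterpart by at most $Cb^2(\delta+k-1)$. This is $o(m\delta)$ by (4.1) and (4.4).

The radial counterpart of $I$ is minimized by $F$ among nondecreasing profiles rising from $t$ to $1$. Call its minimum $I_*$, and set $g=\frac12(f+\widehat F)$. We claim that

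$$
I[f]\ge I_*+\mathcal D-o(m\delta),\qquad I[\widehat F]\le I_*+o(K)\,m\delta,\qquad I[g]\ge I_*-o(K)\,m\delta . \tag{5.11}
$$

**(i) The first bound.** Rearrangement preserves $\int V$ and lowers the gradient term by $\mathcal D$. By (4.5),

$$
\int_{X\cap\{d<s\}}(1-f^2)\le\int_R^{R+s}(1-f^{*2})\,r\,dr+\delta s+\tfrac12(k-1)s^2 .
$$

Integrate this against the positive measure $-d\gamma^2(R+s)$. The last term of $I$ is then at least its rearranged value, minus $Cb^2(\delta+k-1)=o(m\delta)$.

**(ii) The second bound.** By the first inequality in (4.5), the gradient and potential terms exceed their radial values by at most

$$
CK(\delta/R+k-1)=o(K)\,m\delta .
$$

The function $\gamma^2(1-F^2)$ is nonincreasing. The second inequality in (4.5) therefore bounds the error in the last term by $Cb^2(|\Omega_\bullet|+R-R_\circ)$. This is $o(m\delta)$, because $|\Omega_\bullet|\le2p\delta$ and $R-R_\circ\le2\delta$.

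**(iii) The third bound.** The function $g$ equals $t$ on $\partial\Omega_\circ$ and is constant on the boundary of each component of $\Omega_\bullet$. Extend it over $\Omega$ by these constants and rearrange it on the whole plane. By the Pólya–Szegő inequality, this does not raise the gradient energy.

To obtain the rearrangement of $g|_X$, move the plateaus coming from $\Omega_\bullet$ down to the level $t$. This shifts the other levels outward in the area variable $r^2/2$ by at most $|\Omega_\bullet|$. So the gradient energy grows by a factor of at most

$$
1+|\Omega_\bullet|/|\Omega_\circ|\le1+C\min(1,m\delta/K).
$$

By (ii), $\int_X|\nabla g|^2\le CK+o(K)m\delta$, so the loss is $o(K)m\delta$. The other terms are treated as in (i). This proves (5.11).

On $[0.9,1]$ we have $V''\ge cm^2$, so $I$ is uniformly convex. With (5.11),

$$
cm^2\|f-\widehat F\|^2\le I[f]+I[\widehat F]-2I[g]\le I[f]-I_*+o(K)\,m\delta .
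$$

Since $b^2/m^2\le C/K$, it follows that

$$
I[f]-Cb^2\|f-\widehat F\|^2\ge I_*+\Big(1-\frac CK\Big)(I[f]-I_*)-o(m\delta)\ge I_*+\frac{\mathcal D}2-o(m\delta).
$$

Substitute this, (5.6) and (5.9) into (5.10). The radial integrals combine to give (5.8):

$$
T_X\ge T_{r>R}[F,Q]+b_*\big(q_0-Q(R)\big)+\frac{\mathcal D}2-o(\mathcal G+\mathcal D). \tag{5.12}
$$

### 5.4 Matching

Let $\Delta=q_0-Q(R)\in[0,q_0]$. Replace $\tilde q$ by $\tilde q-\Delta r^2/R^2$, which is nonnegative and equals $Q(R)$ at $r=R$. This does not raise the current energy. It raises the magnetic energy by

$$
\frac{2\Delta(n-q_0)+\Delta^2}{R^2}\le b_*\Delta .
$$

The two radial pieces now join into a symmetric configuration of flux $n$, whose tension is at least $T_n$. Adding (5.5) and (5.12), we obtain

$$
T\ge T_n+\mathcal G+\tfrac12\mathcal D-o(\mathcal G+\mathcal D). \tag{5.13}
$$

We assumed $T\le T_n$. Hence, for large $n$, $T=T_n$ and $\mathcal G=0$. The sequence was arbitrary, so this holds for all such configurations once $n\ge n_0$. In particular, $T_n^{\rm gs}=T_n$.

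It remains to identify the minimizers. Consider an interval of regular values just below $t$. There $\mathcal G_1=0$ forces $2A=P^2=A'W$. So the level curves are circles on which $|\nabla f|$ is constant, and they are therefore concentric. On the annulus they fill, $\mathcal G_2=0$ makes $j$ azimuthal and rotationally invariant. Hence $B=-\operatorname{curl}j$ is radial there.

A minimizer solves the field equations, which in Coulomb gauge form an analytic elliptic system. It is therefore real analytic in that gauge [15], and $B$ is radial everywhere.

Choose the gauge $a=(n-q(r))d\theta$, which is a Coulomb gauge. On the annulus, $\phi$ is a constant phase times $f(r)e^{in\theta}$. By analyticity, $\phi$ has this form, with a real profile, on the whole plane.

## 6 Stability against Fission

We finish the proof of (S) by comparing $T_n$ with $nT_1$.

### 6.1 Below the Threshold

Apply (G) with flux $N=\lfloor\sqrt\beta\rfloor$. Together with (2.4), it shows that $T_1\sim\frac12\log\beta$ as $\beta\to\infty$. Also, $T_1$ is nondecreasing in $\beta$, so $T_1\ge T_1(\beta_0)>0$.

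Let $\beta\le(1-\epsilon)\beta_n$. In case (a) of section 4, $T_n/n\to0$. In case (b), $T_1\sim L$, while $T_n/n\le(1-\epsilon/3+o(1))L$ by (T) and (5.1). In both cases $T_n<nT_1$ for large $n$.

Since $T_n=T_n^{\rm gs}$, no other fission channel lowers the tension either.

### 6.2 Above the Threshold

We distinguish three ranges.

- **$(1+\epsilon)\beta_n\le\beta\le n^3$.** Here $T_n\sim T_n^{\rm DW}$ by (T). The ratio $T_n^{\rm DW}/(\frac n2\log\beta)$ increases with $\beta$, and at the lower endpoint it tends to $(1+\epsilon)^{1/3}$. So $T_n>nT_1$ by (2.4).

- **$n^3\le\beta\le n^5$.** Monotonicity in $\beta$ gives $T_n\ge cn^{5/3}>nT_1$.

- **$\beta\ge n^5$.** Suppose $T_n\le nT_1\le2n\log m$. The monotone minimizer then has $\rho\le4T_n/\tau\le m^{-1/2}$. Also $q\ge n-r\sqrt{T_n}\ge n/2$ for $r\le m^{-1/4}$. The current energy on $[m^{-1/2},m^{-1/4}]$ is therefore at least $\frac1{32}n^2\log m$. This is a contradiction for large $n$.

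This proves (S).

The function $T_n$ is an infimum of affine functions of $\beta$, so it is concave and continuous. The equation $T_n=nT_1$ therefore has a solution for all large $n$, and every solution with $\beta\ge\beta_0$ satisfies

$$
\beta^{n;c}=\Big(\frac4{27}+o(1)\Big)\,n\log^3n .
$$

We have not shown that this solution is unique, or monotone in $n$ as suggested in [3]. Our results also leave open the form of the ground state inside the window $\beta=(1+o(1))\beta_n$, and the uniqueness of the minimizing radial profile.

## Appendix A: Stray Vortices

Here we prove (4.6). Let $\Omega_i$ be the components of $\Omega_\bullet$. Let $h_i$ be the value of $h$ on $\Omega_i$, and set $q_i=\oint_{\partial\Omega_i}j$. Define

$$
J=\mathbf 1_X\Big(j+\frac{\nabla^\perp h}{2f^2}\Big),\qquad\mathcal R=\int_X\big(\tfrac12(B-h)^2+f^2|J|^2\big).
$$

Integrating $hB=-h\operatorname{curl}j$ by parts on $X$ gives the identity

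$$
\int_X\big(\tfrac12B^2+f^2|j|^2\big)=b\,q(t)-\int_X\Big(\frac{h^2}2+\frac{|\nabla h|^2}{4f^2}\Big)+\mathcal R-\Sigma,\qquad\Sigma=\sum_i(b-h_i)q_i .
$$

So it suffices to show that

$$
\Sigma\le\mathcal R+o(\mathcal N)+Cb\Phi. \tag{A.1}
$$

Set $\mu=\mathbf 1_{\Omega_\bullet}\operatorname{curl}(\chi(f)j)$. Then

$$
\Sigma=\int(b-h)\mu,\qquad\|\mu\|_{L^1}\le\mathcal N+\Phi .
$$

In case (a), $b\to0$ and (A.1) follows at once. We may therefore assume case (b).

**Averaging over discs.** Take $\ell\in[\ell_0,\ell_1]=[L^4/m,\,L^{-2}]$. Let $D$ be the disc of radius $\ell$ centered at $x$, and let $Y$ be the set of centers at distance more than $\ell$ from $\Omega_\circ$. The function $b-h$ lies in $[0,b]$, is $2b$-Lipschitz, and vanishes on $\Omega_\circ$. Hence

$$
\Sigma\le\frac{2b}{\ell^2}\int_Y\Big|\int_D\mu\Big|+4b\ell\,\|\mu\|_{L^1}. \tag{A.2}
$$

For $x\in Y$, Stokes' theorem gives

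$$
N(x)\equiv\int_D\mu+\int_{D\cap\Omega_\bullet}B=\oint_{\partial D}\chi(f)j+\int_DB=\alpha+\zeta+O(b\ell),
$$

where

$$
\alpha=\oint_{\partial D}J+\int_{D\cap X}(B-h),\qquad\zeta=\int_{\partial D\cap\Omega_\bullet}\chi(f)j+\int_{D\cap\Omega_\bullet}B .
$$

**Flux quantization.** Call $x$ *bad* if $\partial D$ meets $\Omega_\bullet$. If $x$ is not bad, $N(x)$ is the winding number of $\phi$ on $\partial D$, and hence an integer. Using $\alpha^2\ge2|\alpha|-1$ and $b\ell\le1/L$, we obtain for all $x\in Y$

$$
(1-o(1))\,|N|\le\alpha^2+2|\zeta|+2\cdot\mathbf 1_{\rm bad}. \tag{A.3}
$$

Each $\Omega_i$ has diameter at most $\pi$ times its perimeter, and this is much less than $\ell$. So the bad centers have area at most $C\ell P_\bullet$. Their contribution to (A.2) is at most

$$
CbP_\bullet/\ell\le CL^{-3}\mathcal N .
$$

By Fubini's theorem and Cauchy–Schwarz,

$$
\frac{2b}{\ell^2}\int|\zeta|\le\frac{2b}\ell\int_{\Omega_\bullet}\chi(f)|j|+b\Phi\le\frac{2b}\ell\sqrt{pP_\bullet\mathcal N}+b\Phi\le2L^{-3/2}\mathcal N+b\Phi .
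$$

Replacing $\int_D\mu$ by $N$ in (A.2) costs at most a further $b\Phi$. Thus, uniformly in $\ell$,

$$
\Sigma\le(1+o(1))\,\frac{2b}{\ell^2}\int\alpha^2+o(\mathcal N)+Cb\Phi . \tag{A.4}
$$

**Averaging over scales.** At wave vector $\mathbf k$, the Fourier transform of $x\mapsto\oint_{\partial D}J$ has modulus at most $\ell\,|\mathrm J_1(\ell|\mathbf k|)|$ times that of $J$. Here $\mathrm J_1$ is the Bessel function. Since $\int_0^\infty\mathrm J_1(z)^2\,dz/z=\frac12$, Plancherel's theorem gives

$$
\int_0^\infty\frac{d\ell}\ell\,\frac2{\ell^2}\int\Big|\oint_{\partial D}J\Big|^2\le\int|J|^2\le\frac{\mathcal R}{t^2}.
$$

By Young's inequality, the same expression for the second term of $\alpha$, restricted to $\ell\le\ell_1$, is at most $\ell_1^2\mathcal R=o(\mathcal R)$.

Finally, average (A.4) over $[\ell_0,\ell_1]$ with the measure $d\ell/\ell$, whose total mass is $\log m-6\log L\sim L$. We find

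$$
\Sigma\le(1+o(1))\frac{b}{Lt^2}\,\mathcal R+o(\mathcal N)+Cb\Phi .
$$

Since $b/(Lt^2)\le(1-5\eta)/(1-4\eta)<1$, this proves (A.1), and hence (4.6).

## References

1. S. Bolognesi, "Domain walls and flux tubes," Nucl. Phys. B **730** (2005) 127.
2. S. Bolognesi and S. B. Gudnason, "Multi-vortices are wall vortices: a numerical proof," Nucl. Phys. B **741** (2006) 1.
3. T. T. Dumitrescu and A. P. Gaikwad, "Phases of giant magnetic vortex strings," arXiv:2511.20527.
4. O. Avadanei and W. Schlag, "Rigorous analysis of giant magnetic vortex strings," arXiv:2609.19411.
5. V. Hakim, A. Lemaître and K. Mallick, "Giant vortices in the Ginzburg–Landau description of superconductivity," arXiv:cond-mat/0112413.
6. A. A. Penin and Q. Weller, "A theory of giant vortices," JHEP **08** (2021) 056.
7. K. Murakami, "Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg–Landau energy," arXiv:2612.37158.
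8. L. Modica, "The gradient theory of phase transitions and the minimal interface criterion," Arch. Ration. Mech. Anal. **98** (1987) 123.
9. J. Hersch, "Transplantation harmonique, transplantation par modules, et théorèmes isopérimétriques," Comment. Math. Helv. **44** (1969) 354.
10. L. E. Payne and H. F. Weinberger, "Some isoperimetric inequalities for membrane frequencies and torsional rigidity," J. Math. Anal. Appl. **2** (1961) 210.
11. E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.
12. C. Fefferman and R. de la Llave, "Relativistic stability of matter I," Rev. Mat. Iberoam. **2** (1986) 119.
13. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, National Bureau of Standards, 1964.
14. B. Sz.-Nagy, "Über Parallelmengen nichtkonvexer ebener Bereiche," Acta Sci. Math. (Szeged) **20** (1959) 36.
15. C. B. Morrey, "On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I," Amer. J. Math. **80** (1958) 198.
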